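# THE IMAGE OF THE GASSNER REPRESENTATION FOR STRING LINKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirk, Livingston and Wang proved that the Gassner matrix $\gamma(L)$ of a string link is unitary, and that the Alexander polynomial of the closure of $L$ is the product of a torsion $\tau(L)$ and a function of $\gamma(L)$. We prove converses to both results. The Gassner matrices of pure $n$-strand string links form a normal subgroup of an explicit unitary group, with quotient $(\mathbf Z/2)^{\binom n4}$. Each obstruction is a sum of three Taylor coefficients, read mod 2. For the Burau representation there is no obstruction. We then determine which pairs $(\tau,\gamma)$ occur when $\tau$ is taken up to norms $f\bar f$. Finally we show that the norm cannot be dropped, by deciding exactly which members of a family of two-variable polynomials are Alexander polynomials. In particular, the Torres conditions are insufficient for linking number two, the case left open by Platt.

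## 1 Introduction

The problem of describing the image of the Burau representation of the braid group goes back to Birman [Bi]. The matrices preserve a Hermitian form, and Salter [Sal] proved that for $n\ge5$ they are dense, in the $(t-1)$-adic topology, in the corresponding unitary group.

Le Dimet [LD] extended the Gassner representation from pure braids to the concordance group $\mathcal C_n$ of pure string links. Kirk, Livingston and Wang [KLW] showed that the extension is unitary. Their main theorem factors the Alexander polynomial of the closure:
$$\Delta_{\hat L}\doteq\tau(L)\cdot\frac{\det(I-\tilde\gamma(L))}{1-t_1\cdots t_n}.\tag{1.1}$$
Here $\tilde\gamma$ is the reduced Gassner matrix and $\tau$ is a Reidemeister torsion. This article asks which matrices, and which factorizations, actually occur. Realization theorems are known for the actions of string links and homology cylinders on nilpotent quotients and localizations of free groups [HL2, Sak]. We have not found the matrix image determined in the literature.

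Formula (1.1) ties this question to the older one of characterizing Alexander polynomials of links. For two components with linking number $\ell$, the necessary conditions of Torres [To] are sufficient when $|\ell|\le1$ [Le2, Ba]. Hillman [Hi] showed that they are insufficient for $\ell=6$, and Platt [Pl] did so for all $|\ell|\ge3$. For $|\ell|=2$, Bailey [Ba] proved sufficiency when the polynomials of both components are trivial. We know of no resolution of the general case $|\ell|=2$.

The surgery method used below is due to Levine [Le1] and was developed for links by Bailey and by Nakanishi [Na]. We also rely on Levine's theorem on surgery equivalence [Le4].

**Contents**

In Section 2 we define a unitary group $\mathcal U_n$ and state the main result, Theorem 2.5. It gives an exact sequence
$$\mathcal C_n\xrightarrow{\ \gamma\ }\mathcal U_n\xrightarrow{\ \theta\ }(\mathbf Z/2)^{\binom n4}\longrightarrow0$$
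with $\theta$ explicit. Thus $\gamma$ is onto exactly when $n\le3$.

Section 3 computes $\gamma$ and $\tau$ from a surgery description. Section 4 shows that $\theta$ vanishes on string links and is onto. Section 5 realizes every matrix in the kernel of $\theta$, and also determines the image of the Burau representation.

Section 6 proves the converse of (1.1), up to norms, for any number of strands.

Section 7 treats two strands. We show, for instance, that for a nonzero integer $b$,
$$(1+xy)(1-x+x^2)-b\,x(1-x)(1-y)$$
is the Alexander polynomial of a link if and only if $|b|=p^2+pq+q^2$ for some integers $p,q$. All these polynomials satisfy the Torres conditions. We do not obtain a characterization of all Alexander polynomials of links, nor of the pairs $(\tau,\gamma)$ without the norm.

## 2 A unitary group containing the Gassner matrices

Let $\Lambda=\mathbf Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, with fraction field $F$ and involution $\bar t_i=t_i^{-1}$. Write $f(1)$ for the augmentation of $f$. Let $S=\{f\in\Lambda:f(1)=1\}$ and $R=\Lambda_S$, and let $\mathfrak m\subset R$ be the augmentation ideal. Equality up to units of $\Lambda$ is written $\doteq$. An element is *symmetric* if $f=\bar f$.

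For a matrix $M$, the conjugate transpose is $M^*$, and $M\in\mathfrak m^k$ means that all entries lie in $\mathfrak m^k$. We use the following elementary facts without comment.

- A matrix over $R$ is invertible if its augmentation is invertible over $\mathbf Z$.
- Denominators in $R$ can be chosen symmetric.
- A skew-Hermitian matrix over $\Lambda$ or $R$ has the form $\Theta-\Theta^*$.
- A Hermitian matrix over $\Lambda$ is a sum of terms $\pm c^*c$, with $c$ a row vector.

Put $z_i=1-t_i$, $T=t_1\cdots t_n$ and $w=(z_1,\dots,z_n)^{\mathsf T}$. Expand elements of $R$ as power series in the $z_i$, and write $[f]_{ab\dots}$ for the coefficient of $z_az_b\cdots$. We have $\bar z_i=-z_i-z_i^2-\cdots$. So if $\alpha$ is a list of distinct indices not containing $p$, then
$$[\bar f]_\alpha\equiv[f]_\alpha,\qquad[\bar f]_{pp\alpha}\equiv[f]_{pp\alpha}+[f]_{p\alpha}\pmod 2.\tag{2.1}$$

Let $K$ be the module of row vectors $v\in R^n$ with $vw=0$. Let $V_0$ be the matrix with rows $z_je_i-z_ie_j$ for $i<j$, and let $\kappa$ be the next matrix in the Koszul complex of the $z_i$. The rows of $V_0$ generate $K$, and those of $\kappa$ generate $\{c:cV_0=0\}$. In each of these matrices the linear parts of the rows are independent over $\mathbf Z$. Hence
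$$cV_0\in\mathfrak m^2\ \Rightarrow\ c\in\mathfrak m,\qquad c\kappa\in\mathfrak m^2\ \Rightarrow\ c\in\mathfrak m.\tag{2.2}$$

Call a square matrix $U$ over $R$ *balanced* if $Uw=0$ and $w^*U=0$. Then $U\in\mathfrak m$, and the coefficients $[U_{ij}]_k$ are alternating in $i,j,k$. The matrix $U^*$ is balanced with the same linear coefficients.

Let $L$ be a pure string link with exterior $X$. Let $X_0,X_1$ be the bottom and top punctured disks, and let $P$ be the vertical arc of base points. Choose meridians $\mu_i$ in $X_0$ so that $\mu_n\cdots\mu_1$ is the outer boundary, and let $\mu_i'$ be their copies in $X_1$. The Gassner matrix is defined by
$$\mu_i=\sum_j\gamma(L)_{ij}\,\mu_j'\quad\text{in }H_1(X,P;R).$$
It is multiplicative under stacking and is a concordance invariant [KLW]. Its values therefore form a group $\Gamma_n$.

The meridians identify $H_1(X_0,X_0\cap P;R)$ with $R^n$, and $H_1(X_0;R)$ with $K$. With a suitable overall sign, the equivariant intersection number of $a\in R^n$ and $v\in K$ is $a\Omega v^*$, where
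$$\Omega_{ii}=z_i,\qquad\Omega_{ij}=z_i\bar z_j\ \ (i<j),\qquad\Omega_{ij}=0\ \ (i>j).$$
To see this, draw the meridians as lassos, and draw a second family based slightly to one side. The tails cross when $i<j$, contributing $z_i\bar z_j$. The two lassos about the $i$th puncture contribute $z_i$. Up to rescaling the basis, this is the matrix in [BN].

Note that $\Omega$ is $\operatorname{diag}(z_i)$ times a unitriangular matrix. With $\delta=(t_2\cdots t_n,\ t_3\cdots t_n,\ \dots,\ 1)$, direct calculation gives
$$\Omega+\Omega^*=ww^*,\qquad\delta\Omega=-Tw^*,\qquad\Omega\delta^*=w,\qquad\delta w=1-T.\tag{2.3}$$

**Definition 2.1** Let $\mathcal U_n$ be the group of $n\times n$ matrices $\gamma$ over $R$ such that

1. $\gamma w=w$;
2. $\gamma\Omega\gamma^*=\Omega$;
3. for each $i$, the $i$th row of $\gamma$ is congruent mod $z_i$ to $m_ie_i$, for some monomial $m_i=\prod_{j\ne i}t_j^{\ell_{ij}}$.

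Let $\mathcal U_n'$ be the subgroup of matrices congruent to $I$ mod $\mathfrak m^3$.

**Proposition 2.2** *$\Gamma_n\subset\mathcal U_n$.*

*Proof.* By [KLW, 4.3, 4.4, 6.4], $\gamma=\gamma(L)$ has entries in $R$, and $\gamma w=w$, $\delta\gamma=\delta$. It preserves the intersection form on $K\otimes F$ by [KLW, 3.3]. By (2.3), $F^n$ is the orthogonal sum of $K\otimes F$ and $F\delta$, so condition 2 holds.

Finally, $\mu_i=\lambda_i\mu_i'\lambda_i^{-1}$ for a longitude $\lambda_i$. Thus the $i$th row is $m_ie_i+z_i[\lambda_i]$, where $m_i$ is the abelianization of $\lambda_i$. ∎

**Lemma 2.3** *For $Z$ over $R$, the matrix $I+\Omega Z$ lies in $\mathcal U_n$ if and only if*
$$Zw=0,\qquad Z-Z^*=Z\Omega Z^*.\tag{2.4}$$
*In that case $Z$ is balanced. The product of $I+\Omega Z$ and $I+\Omega Z'$ corresponds to $Z+Z'+Z\Omega Z'$.*

*Proof.* Condition 3 is automatic, and condition 1 says that $Zw=0$. Given this, $Z\Omega=-Z\Omega^*$ by (2.3). Condition 2 then reads $\Omega(-Z+Z^*+Z\Omega Z^*)\Omega^*=0$.

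Applying the second equation of (2.4) to $w$ gives $(I+Z\Omega)Z^*w=0$, so $Z^*w=0$. The product formula is immediate. ∎

**Lemma 2.4** *The elements of $\mathcal U_n'$ are the matrices $I+\Omega Z$ in $\mathcal U_n$ with $Z\in\mathfrak m^2$. Every element of $\mathcal U_n$ is the product of an element of $\mathcal U_n'$ and the Gassner matrix of a pure braid. Moreover, $\gamma(L)\in\mathcal U_n'$ if and only if all pairwise and triple linking numbers of $L$ vanish.*

*Proof.* Write the $i$th row of $\gamma\in\mathcal U_n$ as $m_ie_i+z_iy_i$. Condition 1 gives $y_iw=1-m_i$. Hence $y_i(1)=(\ell_{i1},\dots,\ell_{in})$, with $\ell_{ii}=0$.

Conditions 1 and 2, together with $\Omega\delta^*=w$, give $\delta\gamma=\delta$. The linear terms of this equation say that $\ell_{ij}=\ell_{ji}$. The $\ell_{ij}$ are additive, and for string links they are the linking numbers. So multiplication by a braid makes them all zero.

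They vanish exactly when $\gamma=I+\Omega Z$ with $Z$ over $R$. This gives the first assertion. The alternating coefficients $[Z_{ij}]_k$ are additive on such matrices. For a string link they are the linear terms of the Fox derivatives of the longitudes, hence up to sign the triple linking numbers. Multiplying by Borromean braids makes them zero. ∎

For $\gamma=I+\Omega Z\in\mathcal U_n'$ and $i<j<k<l$, define
$$\theta_{ijkl}(\gamma)=[Z_{kk}]_{iijl}+[Z_{ij}]_{kkl}+[Z_{kl}]_{ijk}\in\mathbf Z/2.\tag{2.5}$$
This is a homomorphism on $\mathcal U_n'$, since $Z\Omega Z'\in\mathfrak m^5$ there.

**Theorem 2.5** *The maps $\theta_{ijkl}$ extend to a surjective homomorphism $\theta:\mathcal U_n\to(\mathbf Z/2)^{\binom n4}$ whose kernel is $\Gamma_n$.*

To test a given matrix, one moves it into $\mathcal U_n'$ by a braid, as in Lemma 2.4, and evaluates (2.5). The proof occupies the next three sections.

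**Remark.** The group $(\mathbf Z/2)^{\binom n4}$ is also the torsion subgroup of the free centre-by-metabelian group of rank $n$, by work of Gupta [Gu] and Kuz'min [Ku]. We expect $\theta$ to measure the failure of $\gamma$ to fix the boundary word in a localization of that group. This is neither proved nor used here.

## 3 Surgery and the Gassner matrix

By a *null surgery* we mean $\pm1$ surgery on an unknot having linking number zero with every component of a given link or string link. Its inverse is again a null surgery.

**Lemma 3.1** *A pure string link $L$ whose pairwise and triple linking numbers vanish is obtained from the trivial string link by null surgeries.*

*Proof.* Levine [Le4] proved that a link in $S^3$ with vanishing pairwise and triple linking numbers can be changed to the unlink by null surgeries. Apply this to $\hat L$.

The ball containing the closing arcs can be shrunk, preserving the link, to a neighborhood of an arc meeting each component once. So each surgery curve may be taken in $D^2\times I$. We obtain a string link with trivial closure.

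All its Milnor invariants vanish, so it is link homotopic to the trivial string link [HL1]. A crossing change of a strand with itself is a null surgery. ∎

A *surgery pair* $(V,H)$ consists of an $m\times n$ matrix and an $m\times m$ matrix over $\Lambda$ such that
$$Vw=0,\qquad H^*-H=V\Omega V^*,\qquad\det H(1)=\pm1.$$
The matrix $H(1)$ is then symmetric. We may add diagonal entries $1,-1$ to $H$ and zero rows to $V$, and then change basis over $\mathbf Z$. This makes $H(1)$ diagonal without changing $V^*H^{-1}V$ or $\pm\det H$.

Recall from [KLW, 6.9] that $\tau(L)$ is the determinant of a square presentation matrix of $H_1(X,X_1;\Lambda)$. It is multiplicative and is trivial on braids.

**Proposition 3.2** *The pairs $(\tau(L),\gamma(L))$ with $\gamma(L)\in\mathcal U_n'$ are exactly the pairs*
$$\big(\det H,\ \ I+\Omega V^*H^{-1}V\big),$$
*where $(V,H)$ is a surgery pair.*

*Proof.* By Lemmas 2.4 and 3.1, such an $L$ arises by surgery on a framed link $c_1\cup\dots\cup c_m\subset X_0\times I$. Its components are null-homologous in $X_0\times I$, and its linking matrix is unimodular. Lift the components to the universal abelian cover. Let $v_k$ be the homology class of $c_k$, and let $V$ have rows $v_k$.

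Let $Y$ be the exterior of this link in $X_0\times I$. The exact sequence of the triple $(X_0\times I,Y,P)$ shows that $H_1(Y,P;\Lambda)$ is free on the $\mu_i'$ and the meridians $\nu_k$ of the $c_k$.

Push a cycle $a$ vertically to the top. With the $\nu_k$ suitably oriented, this shows that its coefficient on $\nu_k$ is the part $\ell(a,c_k)$ of the intersection number of the projections that comes from points where $a$ lies below $c_k$. In particular,
$$\mu=\mu'+\Omega V^*\nu.$$

Let $c_j^+$ be the framed longitude, and put $H_{jk}=-\ell(c_j^+,c_k)$. Separating the crossings of $c_j^+$ with $c_k$ into undercrossings and overcrossings gives $H^*-H=V\Omega V^*$. Up to sign, $H(1)$ is the linking matrix.

Surgery imposes the relations $H\nu=V\mu'$. Hence $\gamma(L)=I+\Omega V^*H^{-1}V$, and $H$ presents $H_1(X,X_1;\Lambda)$.

Conversely, let $(V,H)$ be a surgery pair with $H(1)$ diagonal. Represent the rows of $V$ by loops in $X_0\times I$. Change crossings among them so that they form an unlink in $D^2\times I$, and frame it so that its matrix $H'$ satisfies $H'(1)=H(1)$. Then $H-H'$ is Hermitian with zero augmentation. It is therefore a sum of matrices
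$$\pm(N+N^*),\qquad N=(1-g)\,e_j^{\mathsf T}e_k,$$
where $g$ is a monomial and $j=k$ is allowed.

Each summand is realized by the move of [Le1]. Push two parallel fingers out of $c_j$, along a path reaching the chosen lift of $c_k$, and let them clasp $c_k$ with opposite signs. Then drag the middle of the second finger around a loop representing $g$. Do this inside a ball that meets the strands but misses the rest of the surgery link.

The framed link type in $D^2\times I$ is unchanged. In $X_0\times I$ the effect is two crossing changes, which alter $H'$ by $\pm(N+N^*)$ and preserve $V$. We thus obtain a $\pm1$-framed unlink with matrix $H$. Surgery on it returns $D^2\times I$ and produces the required string link. Its Gassner matrix lies in $\mathcal U_n'$ because $V\in\mathfrak m$. ∎

We will use this result through a Cayley transform.

**Proposition 3.3** *Let $V$ be a matrix over $\Lambda$ with $Vw=0$. Choose $\Theta$ over $\Lambda$ with $\Theta-\Theta^*=V\Omega V^*$ and $\Theta(1)=0$. Then $I+\Omega V^*BV\in\Gamma_n$ in each of the following cases.*

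1. *$B=(I-E\Theta)^{-1}E$, where $E$ is Hermitian over $R$.*
2. *$B$ is a matrix over $R$ with $B-B^*=BV\Omega V^*B^*$.*

*Proof.* Such a $\Theta$ exists, since any solution of the first equation has symmetric augmentation, which can be subtracted.

In case 1, write $E=C^*D^{-1}C$. Here $C$ is over $\Lambda$, and $D$ is diagonal with entries $\pm q$ for a symmetric $q\in S$. Put $H=D-C\Theta C^*$. Then $(CV,H)$ is a surgery pair. From $(I-E\Theta)C^*=C^*D^{-1}H$ we get $C^*H^{-1}C=B$, and Proposition 3.2 applies.

In case 2, the hypothesis says that $E=(I+B\Theta)^{-1}B$ is Hermitian. Since $(I-E\Theta)^{-1}E=B$, we are in case 1. ∎

## 4 The mod 2 obstruction

**Proposition 4.1** *Each $\theta_{ijkl}$ vanishes on $\Gamma_n\cap\mathcal U_n'$.*

*Proof.* By Proposition 3.2 we have $Z=V^*H^{-1}V$, with $H(1)$ diagonal. The diagonal entries of $H$ are units of $R$. So Gaussian elimination gives $Q\equiv I$ mod $\mathfrak m$ with $QHQ^*$ upper triangular. Replace $(V,H)$ by $(QV,QHQ^*)$.

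Now $H^*-H=V\Omega V^*\in\mathfrak m^3$, so $H$ is diagonal mod $\mathfrak m^3$. Thus, mod $\mathfrak m^5$, $Z$ is a sum of matrices
$$v^*v/h,\qquad v\in K,\quad h(1)=\pm1,\quad\bar h-h=v\Omega v^*.$$
It suffices to show that (2.5) vanishes on one such matrix, which we again call $Z$. Note that $h$ has no linear terms, because $\bar h-h\in\mathfrak m^3$.

Rename $i,j,k,l$ as $1,2,3,4$. Write $v_a^\alpha=[v_a]_\alpha$, and work mod 2. For distinct $a,b,c$, the equation $vw=0$ gives
$$v_a^a=0,\qquad v_a^b=v_b^a,\qquad v_a^{bb}=v_b^{ab},\qquad v_a^{bc}+v_b^{ac}+v_c^{ab}=0.\tag{4.1}$$
Expanding $Z_{ab}=\bar v_av_b/h$ with (2.1), we find
$$\begin{aligned}
[Z_{33}]_{1124}&=v_3^1v_3^{24}+v_3^2v_3^{14}+v_3^4v_3^{12}+v_3^1[h]_{24},\\
[Z_{12}]_{334}&=v_1^3v_2^{34}+v_2^3v_1^{34}+v_1^4v_2^{33}+v_2^4v_1^{33}+v_1^3v_2^4,\\
[Z_{34}]_{123}&=v_3^1v_4^{23}+v_3^2v_4^{13}+v_4^3v_3^{12}+v_4^1v_3^{23}+v_4^2v_3^{13}.
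\end{aligned}$$
In the first line, the products $v_3^\alpha v_3^\beta$ with $\alpha\beta=1124$ have cancelled in pairs. Only the correction terms from (2.1) and the contribution of $h$ remain. By (4.1), the three lines add up to
$$v_3^1\big([h]_{24}+v_2^4\big).$$

Now set all variables other than $t_2,t_4$ equal to 1. Then $(v_2,v_4)=c\,(z_4,-z_2)$ with $c(1)=v_2^4$, and
$$v\Omega v^*=c\bar c\,z_2z_4(1-t_2^{-1}t_4^{-1}).$$
The coefficient of $z_2^2z_4$ here is $v_2^4$ mod 2. By (2.1), the same coefficient of $\bar h-h$ is $[h]_{24}$. So $[h]_{24}=v_2^4$, and the sum vanishes. ∎

The next lemma identifies what $\theta$ detects.

**Lemma 4.2** *If $U$ is balanced and $J=U-U^*$, then for distinct $i,j,k$,*
$$[J_{kk}]_{iij}+[J_{ij}]_{kk}\equiv[U_{ij}]_k\pmod2.$$

*Proof.* Take $i,j,k=1,2,3$ and work mod 2. By (2.1), the left side is
$$[U_{33}]_{12}+[U_{12}]_{33}+[U_{21}]_{33}+[U_{21}]_3.$$
The coefficients of $z_2z_3^2$ and of $z_1z_3^2$ in the first two entries of $Uw=0$ give
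$$[U_{12}]_{33}=[U_{13}]_{23},\qquad[U_{21}]_{33}=[U_{23}]_{13}.$$
The coefficient of $z_1z_2z_3$ in the third entry of $w^*U=0$ gives
$$[U_{13}]_{23}+[U_{23}]_{13}+[U_{33}]_{12}=0.$$
Only $[U_{21}]_3=[U_{12}]_3$ remains. ∎

For $i<j<k$, let $N_{ijk}$ be the matrix whose $(a,b)$ entry is $\operatorname{sgn}(abc)\,t_az_c$ when $(a,b,c)$ is a permutation of $(i,j,k)$, and zero otherwise. It is balanced, because $\bar z_at_a=-z_a$. Its $(i,j)$ entry has $z_k$-coefficient 1.

**Proposition 4.3** *The map $(\theta_{ijkl}):\mathcal U_n'\to(\mathbf Z/2)^{\binom n4}$ is onto.*

*Proof.* Fix $i<j<k<l$ and put
$$N=N_{ijk},\qquad W=z_lN+\bar z_lN^*,\qquad\Phi=\Omega/z_l.$$
The matrix $W$ is balanced and Hermitian. Since $N-N^*\in\mathfrak m^2$, both $W$ and $W\Phi=(N-t_l^{-1}N^*)\Omega$ lie in $\mathfrak m^3$.

Set $Z=(I-W\Phi)^{-1}W$. Then $Zw=0$, and
$$Z-Z^*=Z(\Phi-\Phi^*)Z^*=\Big(\frac1{z_l}+\frac1{\bar z_l}\Big)Z\Omega Z^*=Z\Omega Z^*.$$
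So $I+\Omega Z\in\mathcal U_n'$, and $Z\equiv W$ mod $\mathfrak m^6$.

The coefficient of $z_l$ in $W$ is $N-N^*$, and $W_{kl}=0$. Lemma 4.2 therefore gives $\theta_{ijkl}=1$. The other components of $\theta$ vanish, because $W$ involves no row, column or variable outside $\{i,j,k,l\}$. ∎

## 5 Realizing unitary matrices

We first need two lemmas of linear algebra.

**Lemma 5.1** *A balanced matrix $U\in\mathfrak m^2$ has the form $V_0^*CV_0$.*

*Proof.* Write $U=C_1V_0$. By (2.2), $C_1\in\mathfrak m$. Since $w^*C_1V_0=0$, we have $w^*C_1=c\kappa$. By (2.2) again, $c\in\mathfrak m$, so $c=w^*C_2$ for some $C_2$.

Thus $w^*(C_1-C_2\kappa)=0$, which gives $C_1-C_2\kappa=V_0^*C$. Multiply on the right by $V_0$. ∎

**Lemma 5.2** *Let $J$ be skew-Hermitian over $R$, with $Jw=0$. Suppose that $[J_{kk}]_{iij}+[J_{ij}]_{kk}$ is even for all $i<j<k$. Then $J=V_0^*(C-C^*)V_0$ for some $C$ over $R$.*

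*Proof.* Write $J=U-U^*$. We are free to subtract Hermitian matrices from $U$, and we do so three times.

First, $w^*Uw$ is symmetric and lies in $\mathfrak m$. Up to a symmetric denominator, it is therefore a sum of terms $\pm(1-g)(1-\bar g)$ with $g$ a monomial. Each $1-g$ has the form $cw$. Hence $w^*Uw=w^*Ew$ with $E$ Hermitian, and we may assume that $w^*Uw=0$.

Second, the quadratic terms of this equation show that $U(1)$ is antisymmetric. It is also symmetric, because $J\in\mathfrak m$. So $U\in\mathfrak m$. The vector $w^*U$ now lies in $K$ and in $\mathfrak m^2$. By (2.2), it equals $w^*C_1V_0$ for some $C_1$. Subtracting $C_1V_0+V_0^*C_1^*$ makes $w^*U=0$. Then $Uw=Jw+U^*w=0$, so $U$ is balanced.

Third, Lemma 4.2 shows that every $[U_{ij}]_k$ is even. Subtracting integer multiples of the matrices $N_{ijk}+N_{ijk}^*$ makes $U\in\mathfrak m^2$. Now apply Lemma 5.1. ∎

**Proposition 5.3** *If $\gamma\in\mathcal U_n'$ and all $\theta_{ijkl}(\gamma)$ vanish, then $\gamma\in\Gamma_n$.*

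*Proof.* We use induction on $n$. The group $\mathcal U_1'$ is trivial. By Proposition 4.1, we may multiply $\gamma=I+\Omega Z$ by elements of $\Gamma_n\cap\mathcal U_n'$ without losing the hypothesis.

Let $Z^\circ$ be the upper left $(n-1)\times(n-1)$ block of $Z$, and put $w'=(z_1,\dots,z_{n-1})^{\mathsf T}$. Let $V_0'$ be the Koszul matrix for $n-1$ variables, and put
$$V_1=(V_0'\mid0),\qquad V_2=(z_nI\mid-w').$$
Both matrices annihilate $w$. Note that the last row and column of $\Omega$ vanish mod $z_n$.

*Step 1: arranging $Z^\circ\equiv0$ mod $z_n$.* Reducing $Z^\circ$ mod $z_n$ defines a homomorphism $\mathcal U_n'\to\mathcal U_{n-1}'$. It preserves the $\theta_{ijkl}$ with $l<n$. By induction, the image of $\gamma$ is realized by a string link. Add a trivial $n$th strand to that string link, and divide $\gamma$ by the resulting Gassner matrix.

*Step 2: clearing the last row and column mod $z_n$, off the diagonal.* Let $y=(Z_{n1},\dots,Z_{n,n-1})$ mod $z_n$. By Lemma 2.3, $y$ is additive on the matrices satisfying Step 1. We have $yw'=0$ and $y\in\mathfrak m^2$. So (2.2) gives $y=-w'^*C^*V_0'$ for some $C$.

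Apply Proposition 3.3(1) with
$$V=\begin{pmatrix}V_1\\V_2\end{pmatrix},\qquad E=\begin{pmatrix}0&C\\C^*&0\end{pmatrix}.$$
Mod $z_n$, only the upper left block of $V\Omega V^*$ is nonzero. After subtracting a Hermitian matrix, we may assume the same of $\Theta$. Then $(E\Theta)^2\equiv0$, and
$$B\equiv E+E\Theta E\equiv\begin{pmatrix}0&C\\C^*&*\end{pmatrix}\pmod{z_n}.$$
Hence $V^*BV$ satisfies Step 1 and has the same vector $y$ as $Z$. After dividing, we may assume that $y=0$.

The first $n-1$ rows of $Z\Omega$ vanish mod $z_n$. So (2.4) gives $Z_{kn}\equiv\bar Z_{nk}\equiv0$ mod $z_n$ for all $k<n$.

*Step 3: arranging $Z^\circ\equiv0$ mod $z_n^2$.* Write $Z^\circ\equiv z_nJ$ mod $z_n^2$, with $J$ independent of $t_n$. The first $n-1$ rows and columns of $Z$ are now divisible by $z_n$. It follows from Lemma 2.3 that $J$ is additive on such matrices, that $J^*=-J$, and that $Jw'=0$. Furthermore,
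$$0=\theta_{ijkn}(\gamma)=[J_{kk}]_{iij}+[J_{ij}]_{kk}\pmod2.$$
By Lemma 5.2, $J=V_0'^*(C-C^*)V_0'$.

Apply Proposition 3.3(1) with $V=V_1$ and $E=z_nC+\bar z_nC^*$. Here $B\equiv z_n(C-C^*)$ mod $z_n^2$. The resulting element of $\Gamma_n$ satisfies Steps 1 and 2 and has the same $J$. Divide by it.

*Step 4.* The matrix $B=Z^\circ/(z_n\bar z_n)$ now has entries in $R$. A balanced matrix is determined by its upper left block, so $Z=V_2^*BV_2$. The rows of $V_2$ are linearly independent. Thus (2.4) implies $B-B^*=BV_2\Omega V_2^*B^*$, and Proposition 3.3(2) shows that $\gamma\in\Gamma_n$. ∎

*Proof of Theorem 2.5.* By Lemma 2.4, $\mathcal U_n=\mathcal U_n'\Gamma_n$. By Propositions 4.1 and 5.3, $\Gamma_n\cap\mathcal U_n'$ is the common kernel of the maps (2.5). Together with Proposition 4.3, this shows that $\Gamma_4$ has index two in $\mathcal U_4$. It is therefore normal.

Given four indices, set the other variables equal to 1 and keep only the four corresponding rows and columns. By condition 3 of Definition 2.1, this is a homomorphism $\mathcal U_n\to\mathcal U_4$. It carries $\gamma(L)$ to the Gassner matrix of the corresponding sublink.

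Compose it with $\mathcal U_4\to\mathcal U_4/\Gamma_4=\mathbf Z/2$. The result extends $\theta_{ijkl}$ and vanishes on $\Gamma_n$. The homomorphism $\theta$ so obtained is onto by Proposition 4.3. Its kernel is $(\ker\theta\cap\mathcal U_n')\Gamma_n=\Gamma_n$. ∎

The one-variable case is simpler. Set every $t_i$ equal to $t$ in the definitions of $R$, $w$ and $\Omega$.

**Theorem 5.4** *A matrix $\beta$ over $R$ is the Burau matrix of a string link, not necessarily pure, if and only if $\beta w=w$, $\beta\Omega\beta^*=\Omega$, and $\beta(1)$ is a permutation matrix.*

*Proof.* Necessity follows as in Proposition 2.2.

For sufficiency, multiply by a braid so that $\beta(1)=I$. Now $\Omega$ is $1-t$ times an invertible matrix, so $\beta=I+\Omega Z$ with $Z$ over $R$. As in Lemma 2.3, $Z$ is balanced and satisfies (2.4).

Let $V$ have rows $e_i-e_n$ for $i<n$. Then $Z=V^*Z^\circ V$, and $Z^\circ$ satisfies the equation of Proposition 3.3(2). The constructions in Propositions 3.2 and 3.3 apply unchanged in the infinite cyclic cover, using surgery curves whose total linking number with the strands is zero. ∎

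## 6 A converse to the factorization of the Alexander polynomial

We next determine how the two factors in (1.1) are related. It is natural to take the torsion modulo norms, since it then becomes a concordance invariant; see Cha, Friedl and Kim [CFK].

**Theorem 6.1** *Let $\gamma\in\mathcal U_n$, and let $\tau\in R$ satisfy $\tau(1)=1$. The following are equivalent.*

1. *There are a pure string link $L$ and $f\in S$ with $\gamma(L)=\gamma$ and $\tau(L)\doteq\tau f\bar f$.*
2. *$\theta(\gamma)=0$ and $\det\gamma\doteq\bar\tau/\tau$.*

*Proof.* For a surgery pair,
$$\det(I+\Omega V^*H^{-1}V)=\det(I+H^{-1}V\Omega V^*)=\overline{\det H}\big/\det H.\tag{6.1}$$
Braids have trivial torsion, and their Gassner determinants are units of $\Lambda$. So Lemma 2.4 and Proposition 3.2 give $\det\gamma(L)\doteq\overline{\tau(L)}/\tau(L)$ for every $L$. With Theorem 2.5, this shows that 1 implies 2.

Assume 2. After multiplying $\tau$ by a norm, we may suppose that $\tau\in S$. By Theorem 2.5 there is a string link $L_0$ with $\gamma(L_0)=\gamma$. Normalize its torsion to be $\tau_0\in S$.

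The element $q=\tau\bar\tau_0$ satisfies $\bar q=gq$ for a monomial $g$. Comparing linear terms shows that $g=g_1^2$ for a monomial $g_1$. Then $g_1q$ is symmetric. The surgery pair $(0,g_1q)$ gives a string link $L_1$ with $\gamma(L_1)=I$ and $\tau(L_1)\doteq q$. The product $L_0L_1$ has Gassner matrix $\gamma$ and torsion $\doteq\tau\tau_0\bar\tau_0$. ∎

Every link is the closure of a pure string link [HL1]. Hence (1.1), which is [KLW, 6.7 and 6.9], gives the following.

**Corollary 6.2** *Let $n\ge2$ and $\Delta\in\Lambda$. Some multiple $\Delta f\bar f$ with $f\in S$ is the Alexander polynomial of an $n$-component link if and only if*
$$\Delta\doteq\tau\,\frac{\det(I-\tilde\gamma)}{1-T}$$
*for a pair $(\tau,\gamma)$ satisfying condition 2 of Theorem 6.1.* ∎

## 7 Two-component links and the Torres conditions

Let $n=2$. Write $x=t_1$, $y=t_2$, $T=xy$ and $s=(1-x)(1-y)$, so that $\bar s=s/T$. We begin by recovering Bailey's description [Ba] in the case we need.

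**Lemma 7.1** *Up to units, the Alexander polynomials of links with linking number $\pm2$ are exactly the polynomials*
$$(1+T)\det H_0-s\,c^*\operatorname{adj}(H_0)\,c,$$
*where $H_0$ is Hermitian over $\Lambda$, $\det H_0(1)=\pm1$, and $c$ is a column vector over $\Lambda$.*

*Proof.* Up to mirror image, such a link is the closure of $L_0\sigma^2$. Here $L_0$ has linking number zero, and $\sigma$ is the full twist, whose Gassner determinant is $T$.

The vector $v=(z_2,-z_1)$ generates $\{u\in\Lambda^2:uw=0\}$, and $v\Omega v^*=s-\bar s$. So the surgery pairs are exactly the pairs $V=cv$, $H=H_0-s\,cc^*$.

Put $a=\det H_0$ and $b=c^*\operatorname{adj}(H_0)c$. Then $\tau=a-sb$. By (6.1), $\tilde\gamma=\det\gamma=T^2\bar\tau/\tau$. Formula (1.1) gives
$$\Delta\doteq\frac{\tau-T^2\bar\tau}{1-T}=(1+T)a-sb.\qquad∎$$

Now let $a,b\in\mathbf Z[x^{\pm1}]$ be symmetric, with $a(1)=1$, and set
$$\Delta=(1+T)a-sb.$$
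This polynomial satisfies the Torres conditions for linking number two:
$$\bar\Delta=\Delta/T,\qquad\Delta(x,1)=(1+x)a(x),\qquad\Delta(1,y)=1+y.$$

**Theorem 7.2** *Suppose that $\mathcal O=\mathbf Z[x^{\pm1}]/(a)$ is a Dedekind domain and that $b\ne0$ in $\mathcal O$. Then $\Delta$ is the Alexander polynomial of a link if and only if $b\mathcal O=\mathfrak a\bar{\mathfrak a}$ for some ideal $\mathfrak a$.*

Hillman's obstruction [Hi] is also a norm condition. It requires a common cyclotomic factor of $a$ and $1+x+\dots+x^{\ell-1}$. There is no such factor for $\ell=2$, because $a(-1)$ is odd.

*Proof of sufficiency.* Consider the fractional ideal $\mathfrak a^{-1}$. It is a $\mathbf Z$-torsion-free module of order $a$, on which $1-x$ acts invertibly. The formula $(u,u')\mapsto b\bar uu'/a$ defines a nonsingular Hermitian pairing on it, with values in $\mathbf Q(x)/\mathbf Z[x^{\pm1}]$.

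Every such pairing is the Blanchfield pairing of a knot [Ke, Le3]. It is therefore presented by a Hermitian matrix $H_0$ over $\mathbf Z[x^{\pm1}]$ with $H_0(1)$ unimodular [BF, §2]. Thus $\det H_0=\pm a$.

The element $1\in\mathfrak a^{-1}$ gives a vector $c$ such that $b/a-c^*H_0^{-1}c$ is a symmetric Laurent polynomial. Write this polynomial as a sum of terms $\pm u\bar u$. Append the signs to the diagonal of $H_0$, and the elements $u$ to $c$. Now $c^*H_0^{-1}c=b/a$, and Lemma 7.1 realizes $\Delta$.

*Proof of necessity.* A link with polynomial $\Delta$ has linking number $\pm\Delta(1,1)=\pm2$. Take $H_0$ and $c$ from Lemma 7.1, and put $a'=\det H_0$ and $b'=c^*\operatorname{adj}(H_0)c$.

Symmetry forces $(1+T)a'-sb'=\pm\Delta$. Appending $-1$ to $H_0$ and $0$ to $c$ if necessary, we may take the sign to be positive. Since $s$ and $1+T$ are coprime,
$$a'=a+sq,\qquad b'=b+(1+T)q\qquad\text{for some }q\in\Lambda.$$

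Write $\Delta=f+yg$, where $f=a-(1-x)b$ and $g=x\bar f$. Then $f+g=(1+x)a$. The integer $f(-1)$ is odd, and the prime $a$ does not divide $f$. So $f$ and $g$ are coprime.

It follows that $\Lambda/(\Delta)$ is a domain with fraction field $\mathbf Q(x)$, in which $y=-f/g$. In this field put
$$h=\frac as=\frac b{1+T},\qquad h'=h+q=\frac{a'}s=\frac{b'}{1+T}.$$
At $x=\pm1$ the function $y$ is finite and nonzero, $s$ vanishes, and $a$ does not. So $h$ has a pole there while $q$ is regular. Thus $h'/h$ is a symmetric function taking the value 1 at $x=\pm1$.

**Claim.** *Let $\mathfrak p=\bar{\mathfrak p}$ be a prime of $\Lambda$ containing $\Delta$ but not both $s$ and $1+T$. If $\Lambda_{\mathfrak p}/(\Delta)$ is a discrete valuation ring, then $h'$ has even valuation in it.*

To prove the claim, put $r=s/(1+T)$, which is symmetric. We choose a Hermitian matrix $M$ over $\Lambda_{\mathfrak p}$ and a vector $u$ as follows.

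- If $1+T\notin\mathfrak p$, take $M=H_0-r\,cc^*$ and $u=c$. Then $\det M=\Delta/(1+T)$ and $u^*\operatorname{adj}(M)u=b'$.
- If $s\notin\mathfrak p$, take $M=\begin{pmatrix}1/r&c^*\\c&H_0\end{pmatrix}$ and $u=e_1^{\mathsf T}$. Then $\det M=\Delta/s$ and $u^*\operatorname{adj}(M)u=a'$.

By hypothesis $\Delta\notin\mathfrak p^2\Lambda_{\mathfrak p}$, so $M$ has corank one mod $\mathfrak p$. Over the valuation ring, $\operatorname{adj}(M)$ is therefore Hermitian of rank one and has a unit entry. Its $2\times2$ minors vanish, so some diagonal entry is a unit.

Consequently $u^*\operatorname{adj}(M)u$ is a unit times an element $k\bar k$, and has even valuation. In either case it equals $h'$ times a unit. This proves the claim.

We apply the claim first in characteristic zero. Let $\pi\in\mathbf Q[x^{\pm1}]$ be irreducible and associate to $\bar\pi$, but not to $x\pm1$. It divides neither $f$ nor $g$, since otherwise it would divide both. Thus $\mathbf Q[x]_{(\pi)}$ is a localization of $\Lambda/(\Delta)$.

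At $\pi$, the functions $s$ and $1+T$ do not both vanish, and neither do $a$ and $b$. So $h$ is a unit there, and the claim shows that $h'/h$ has even order at $\pi$. Unique factorization now shows that $h'/h$ is a rational constant times $k\bar k$, with $k(1)$ finite and nonzero. Evaluating at $x=1$ shows that the constant is a square. After rescaling $k$,
$$h'/h=k\bar k,\qquad k\in\mathbf Q(x).\tag{7.1}$$

Next let $\mathfrak q=\bar{\mathfrak q}$ be a prime of $\mathcal O$ containing $b$. We show that $\operatorname{ord}_{\mathfrak q}b$ is even. We have $x-1\notin\mathfrak q$, because $a(1)=1$.

If $x+1\in\mathfrak q$, the involution is trivial on the residue field. Then $\mathfrak q$ is ramified over the fixed field of the involution, and every symmetric element has even order at $\mathfrak q$.

Otherwise, regard $\mathfrak q$ as a maximal ideal of $\mathbf Z[x^{\pm1}]$, and put $\mathfrak p=\mathfrak q\Lambda$. As polynomials in $y$ over the residue field of $\mathfrak q$, the elements $1+T$ and $s$ are linearly independent. In particular, they are units at $\mathfrak p$.

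Since $\mathcal O$ is regular, $a\notin\mathfrak q^2$. Together with the independence just noted, this gives $\Delta\notin\mathfrak p^2\Lambda_{\mathfrak p}$. So $\Lambda_{\mathfrak p}/(\Delta)$ is a discrete valuation ring. By the claim and (7.1), $h$ has even valuation in it. That valuation is
$$\operatorname{length}\Lambda_{\mathfrak p}/(\Delta,b)=\operatorname{length}\Lambda_{\mathfrak p}/(a,b)=\operatorname{ord}_{\mathfrak q}b.$$

Finally, $b$ is symmetric, so conjugate primes occur in it with equal exponents. Hence $b\mathcal O=\mathfrak a\bar{\mathfrak a}$. ∎

Take $a=x-1+x^{-1}$, so that $\mathcal O$ is the ring of Eisenstein integers, and let $b$ be a nonzero integer. Since $\mathcal O$ is a principal ideal domain, the condition says that $|b|=p^2+pq+q^2$ for some integers $p,q$. This is the example stated in the introduction. The value $b=2$ gives the following.

**Corollary 7.3** *The polynomial*
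$$1-3x+3x^2+3xy-3x^2y+x^3y$$
*satisfies the Torres conditions for linking number two, but is not the Alexander polynomial of a link. Together with [Le2, Ba, Pl], this shows that the Torres conditions characterize the Alexander polynomials of two-component links of linking number $\ell$ if and only if $|\ell|\le1$.* ∎

**Corollary 7.4** *The factor $f\bar f$ cannot be omitted from Theorem 6.1, even when $\tau$ and all entries of $\tau\gamma$ lie in $\Lambda$.*

*Proof.* With the notation of Lemma 7.1, take
$$\tau=x-1+x^{-1}-2s,\qquad Z=2v^*v/\tau,\qquad\gamma=(I+\Omega Z)\gamma(\sigma)^2.$$
The matrix $Z$ satisfies (2.4), so $\gamma\in\mathcal U_2$. Also $\det\gamma=T^2\bar\tau/\tau$. Thus condition 2 of Theorem 6.1 holds.

If a string link had Gassner matrix $\gamma$ and torsion $\doteq\tau$, then by (1.1) its closure would have the polynomial of Corollary 7.3. ∎
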